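\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\f}{\mathfrak}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title[Cartan subgroups without connectedness]{Cartan subgroups and Levi decompositions in arbitrary locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Levi decomposition of Cartan subgroups from connected locally compact groups to all locally compact groups. It holds for every closed pronilpotent subgroup $C$ with $N_G(C)/C$ totally disconnected, which we call a weak Cartan subgroup, and for every maximal nilpotent subgroup. The Levi subgroup involved is unique up to conjugation by $C$. In almost connected groups we obtain a decomposition into commuting factors, with a converse. In Lie projective groups we show that weak Cartan subgroups lift modulo almost connected normal subgroups and have dense union. Examples show that neither the commuting decomposition nor the density extends to all locally compact groups.
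\end{abstract}
\maketitle

\section{Introduction}

Chevalley \cite{Ch} calls a maximal nilpotent subgroup $C$ of a group a Cartan subgroup if each normal subgroup of finite index in $C$ has finite index in its normaliser. Let $G$ be a connected Lie group with radical $R$. W\"ustner \cite{W} proved that each Cartan subgroup is a product of commuting factors, $C=(C\cap S)(C\cap R)$, for some Levi subgroup $S$. Mandal and Shah \cite{MS1} identified $C\cap R$ as a Cartan subgroup of $Z_R(C\cap S)$ and proved the converse. In \cite{MS2} they defined Cartan subgroups of connected locally compact groups, replacing finite quotients by compact totally disconnected ones. They proved existence and a theorem on quotients, and carried the decomposition over to this setting \cite[Theorem 6.2]{MS2}.

For disconnected groups there are Segal's Cartan subgroups of compact Lie groups \cite{Se}, which are topologically cyclic and of finite index in their normalisers. Chevalley's notion has been studied in o-minimal groups \cite{BJO}, and automorphism-stable Cartan subgroups of connected Lie groups are studied in \cite{KMS}. We know of no earlier Levi decomposition of Cartan subgroups in disconnected locally compact groups.

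In this article we remove three hypotheses from the decomposition theorem: the connectedness of $G$, the maximality of $C$, and most of the normaliser condition. We ask only that $C$ be closed and pronilpotent with $N_G(C)/C$ totally disconnected, and we call $C$ a weak Cartan subgroup (see Definition \ref{def}). The Cartan subgroups of \cite{MS2} and \cite{Se} and the Carter subgroups of finite groups are examples. Some enlargement of the class is needed: the only Cartan subgroup of $\{\pm1\}\ltimes\R$ in Chevalley's sense is $\R$, which misses a component and has trivial image modulo the radical.

We first show that weak Cartan subgroups are plentiful. If $G$ is Lie projective, every closed pronilpotent subgroup of $G/G^0$ is the image of one (see Theorem \ref{exist}), and their union is dense (see Corollary \ref{dense}). Their behaviour under quotient maps is described in Theorem \ref{quot}.

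The main results are in \S\,5 and \S\,6. Let $G$ be any locally compact group, $R$ the radical of $G^0$, and $N=\ol{[G^0,R]}$. If $C$ is a weak Cartan subgroup or a maximal nilpotent subgroup, then
$$C=(C\cap M)(C\cap N)^0,$$
where $M$ is the normaliser of a Levi subalgebra which is unique up to conjugation by $(C\cap N)^0$. For weak Cartan subgroups, the Lie algebra of $C$ splits along the Levi decomposition, and conjugacy classes in $G$ correspond bijectively to those in $M$ (see Theorem \ref{main}).

If $G$ is almost connected, we get more. There is a canonical conjugacy class of subgroups $L$, compact extensions of closures of Levi subgroups, with $G=LR$. The weak Cartan subgroups of $G$ are exactly the products $EC_R$, where $E$ is a weak Cartan subgroup of such an $L$ and $C_R$ is a Cartan subgroup of $Z_R^0(E)$ (see Theorem \ref{ac}).

For connected groups this yields \cite[Theorem 6.2]{MS2} for the larger class of subgroups, with one correction. That theorem presupposes a decomposition $G=SR$, which a connected locally compact group need not have (see Example \ref{solenoid}). It is enough to enlarge $S$ by a compact totally disconnected central subgroup (see Corollary \ref{conn}).

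Our proof does not use the connected case. It rests on the Jordan decomposition of nilpotent linear groups, which goes back to Suprunenko, and on the invariant Levi subalgebras of Mostow \cite{Mo} and Taft \cite{T}. Step 3 of Proposition \ref{lie} is in the spirit of the near-splitting theorems of Newell and Robinson (see \cite[Ch.\ 10]{LR}).

\section{Prerequisites and notations}

Throughout, $G$ is a locally compact Hausdorff group unless stated otherwise. Lie groups may have any number of components. We write $N_G(H)$ and $Z_G(H)$ for normalisers and centralisers, a superscript $0$ for identity components, and $W^C$ for the vectors in $W$ fixed by $C$.

The Lie algebra $\f g=\Lie(G)$ is the space of one-parameter subgroups with the compact-open topology, and $\f c,\f h,\dots$ are the Lie algebras of closed subgroups $C,H,\dots$. We use freely that $\exp\f g$ generates a dense subgroup of $G^0$, that quotient maps are surjective on Lie algebras, and Trotter's product formula \cite{HM2}.

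The group $G$ is \emph{Lie projective} if it has a filtered family of compact normal subgroups $K_\alpha$ converging to $e$ such that each $G_\alpha=G/K_\alpha$ is a Lie group. Then $\pi_\alpha:G\to G_\alpha$ is the projection, and $\f g=\varprojlim\f g_\alpha$. Closed subgroups and quotients inherit this property. If $G$ is \emph{almost connected}, i.e.\ $G/G^0$ is compact, then $G$ is Lie projective and has a largest compact normal subgroup, with Lie quotient.

Let $R$ be the radical of $G^0$, let $K_0$ be the largest compact normal subgroup of $G^0$, and let $K'=[K_0^0,K_0^0]$. By \cite[Lemma 3.5]{MS2}, $K_0=Z(K_0)K'$, the group $Z(K_0)$ is central in $G^0$, $K_0$ centralises $R$, and $G^0=K'Z^0_{G^0}(K')$. Hence $\f g=\f k'\times\f g_1$, where $\f k'$ is a product of compact simple Lie algebras and its centraliser $\f g_1$ has a centre of finite codimension. So $\f g_1$ is the product of a finite dimensional Lie algebra and an abelian one. Therefore
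$$\f d=[\f g_1,\f g_1]\qquad\text{and}\qquad\f n=[\f g,\f r]$$
are \emph{finite dimensional} $\Ad(G)$-invariant ideals, and $\f n$ is nilpotent and is the radical of $\f d$. The group $N=\ol{\exp\f n}=\ol{[G^0,R]}$ is nilpotent and normal in $G$, and it acts unipotently on $\f d$.

For a Levi subalgebra $\f s_0$ of $\f d$, put $\f s=\f k'\times\f s_0$ and call $S=\langle\exp\f s\rangle$ a \emph{Levi subgroup}. Levi subgroups are conjugate under $\exp\f n$. Given $S$, we always write $M$ for the normaliser of $\f s_0$ (equivalently, of $\f s$) in $G$, and $\f z$ for the centraliser of $\f s$ in $\f r$. Then
$$\f g=\f s\oplus\f r,\qquad\f r=\f z+\f n,\qquad\f m=\f s\oplus\f z,\qquad G=(\exp\f n)M.$$
For $Y\in\f n$ the operator $\ad Y$ is nilpotent, so $\exp Y\in M$ if and only if $Y\in\f m$.

\begin{theorem}[{\cite[Ch.\ XV, Theorem 3.1]{Ho}}]\label{MI}
Let $P$ be a Lie group with finitely many components. Every compact subgroup lies in a maximal one, and the maximal ones are conjugate. If $F$ is one of them, there are $F$-invariant subspaces $\f p_1,\dots,\f p_r$ of $\f p$ such that $(X_1,\dots,X_r,x)\mapsto\exp X_1\cdots\exp X_r\,x$ is a homeomorphism from $\prod\f p_i\times F$ onto $P$.
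\end{theorem}

For a linear action of a group $C$ on $W$, let $I$ be the augmentation ideal of $\R[C]$ and put
$$W_C=\{w\in W\mid I^jw=0\text{ for some }j\}.$$
The next two lemmas are essentially known.

\begin{lem}\label{jordan}
Let $C$ act on a finite dimensional real space $W$ through a nilpotent group, and let $x_sx_u$ be the Jordan decomposition of the action of $x$. Then $x\mapsto x_s$ is a homomorphism onto a completely reducible group $D$ which commutes with every $x_u$. Consequently $W_C=W^D$, and $W_C$ maps onto $(W/W')_C$ for each submodule $W'$.
\end{lem}

\begin{proof}
The Zariski closure $H$ of the image of $C$ is nilpotent. A semisimple element of $H$ acts both semisimply and unipotently on $\Lie(H)$, so it centralises $H^0$. All unipotent elements of $H$ lie in $H^0$, hence in its unipotent radical $U$. By \cite{Mo}, $H=H_1\ltimes U$ with $H_1$ reductive. So $H_1$ consists of semisimple elements, the product is direct, and $x\mapsto x_s$ is the projection to $H_1$.
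\end{proof}

\begin{lem}\label{levi}
\begin{enumerate}
\item Let $D$ be a completely reducible group of automorphisms of $\f d$. The $D$-invariant Levi subalgebras of $\f d$ form a single orbit under $\exp(\f n^D)$.
\item Let $C$ be a nilpotent group of automorphisms of a finite dimensional semisimple Lie algebra $\f q$. If $\f q_C$ is solvable, then every element of $C$ is semisimple.
\end{enumerate}
\end{lem}

\begin{proof}
(1): An invariant Levi subalgebra exists by \cite[Corollary 5.2]{Mo}. Let $\f s_1,\f s_2$ be two of them, with $\f s_2\subset\f s_1+\f n^j$, where $(\f n^j)$ is the lower central series. Modulo $\f n^{j+1}$, $\f s_2$ is the graph of a $D$-equivariant cocycle $\f s_1\to\f n^j/\f n^{j+1}$. By Whitehead's lemma this cocycle is induced by $\ad Y$ with $Y\in\f n^j$, and by complete reducibility $Y$ can be taken $D$-fixed. Then $e^{-\ad Y}\f s_2\subset\f s_1+\f n^{j+1}$. Now iterate.

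(2): Write $x_u=e^{\ad Y}$ with $\ad Y$ nilpotent. By Lemma \ref{jordan}, $Y\in\f q^D=\f q_C$. By Lie's theorem, $Y$ is orthogonal to $\f q^D$ for the Killing form of $\f q$. This form is nondegenerate on $\f q^D$, since $\f q^D$ is orthogonal to its $D$-invariant complement. Hence $Y=0$.
\end{proof}

\section{Weak Cartan subgroups in a locally compact group}

Let $\gamma_j(C)$ be the closure of the $j$-th term of the lower central series of $C$. We call $C$ \emph{pronilpotent} if each neighbourhood of $e$ contains some $\gamma_j(C)$. Its continuous images in Lie groups are then nilpotent. A closed subgroup of a Lie projective group is pronilpotent if and only if all its images under the $\pi_\alpha$ are nilpotent.

\begin{defin}\label{def}
A closed subgroup $C$ of $G$ is a \emph{weak Cartan subgroup} if
\begin{enumerate}
\item[(I)] $C$ is pronilpotent, and
\item[(II)] $N_G(C)/C$ is totally disconnected, i.e.\ $N^0_G(C)\subset C$.
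\end{enumerate}
\end{defin}

The unqualified term Cartan subgroup keeps the meaning it has in \cite{MS2}.

\begin{lem}\label{crit}
Let $C$ be a closed pronilpotent subgroup of $G$.
\begin{enumerate}
\item For $X\in\f g$, the group $\exp\R X$ normalises $C$ if and only if $IX\subset\f c$. Thus {\rm(II)} is equivalent to $(\f g/\f c)^C=0$, and it implies $\f g_C\subset\f c$.
\item A continuous linear map from $\f g$ to a finite dimensional space vanishes on $I^j\f c$ for large $j$. In particular, $\f c\cap W\subset W_C$ for every finite dimensional submodule $W\subset\f g$.
\item Let $G$ be a Lie group or almost connected. Then $\f c\subset\f g_C$, with equality if and only if {\rm(II)} holds. Moreover, $\f g_C$ maps onto $\Lie(G/H)_C$ for every Lie quotient $G/H$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): For $x\in C$, Trotter's formula gives
\begin{equation}\label{trotter}
\exp t(\Ad(x)X-X)=\lim_n\,[x,\exp(tX/n)]^n,
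\end{equation}
which proves necessity. Conversely, let $IX\subset\f c$. Differentiating gives $[\f c,X]\subset\f c$, so $\exp\R X$ normalises $C^0$. As $\Ad(x)X\in X+\f c$, Trotter's formula now gives $x\exp(tX)x^{-1}\in\exp(tX)C^0$. Hence $\exp\R X$ normalises $C$. The last assertion follows by induction on the power of $I$ that kills a vector.

(2): By \eqref{trotter}, $I^j\f c\subset\Lie(\gamma_{j+1}(C))$. These subspaces converge to $0$, so their images are eventually bounded, hence zero.

(3): For Lie groups this follows from (1), (2) and Lemma \ref{jordan}. Let $G$ be almost connected, with largest compact normal subgroup $K$, and let $m=\dim G/K$. The spaces $(\f g_\alpha)_C$ form a surjective system of finite dimensional spaces. So their limit $\f u$ maps onto each of them, and it contains $\f c$ and $\f g_C$.

The identity component of the automorphism group of the compact Lie group $K/K_\alpha$ is compact. Hence $G$ acts on $\Lie(K/K_\alpha)$ through a relatively compact group. So $C$ acts trivially on $\Lie(K/K_\alpha)_C$, which contains $I^m(\f g_\alpha)_C$. Thus $I^{m+1}\f u=0$ and $\f u=\f g_C$. The assertions follow, since every Lie quotient of $G$ factors through some $G_\alpha$.
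\end{proof}

\begin{lem}\label{trans}
Let $H$ be a closed normal subgroup of $G$, and let $C_1/H$ be a weak Cartan subgroup of $G/H$. If $C$ is a weak Cartan subgroup of $C_1$ with $CH=C_1$, then $C$ is a weak Cartan subgroup of $G$.
\end{lem}

\begin{proof}
We have $N_G^0(C)\subset N_G^0(C_1)\subset C_1$, so $N_G^0(C)=N^0_{C_1}(C)\subset C$.
\end{proof}

\noindent{\bf Existence of weak Cartan subgroups:} We begin with Lie groups.

\begin{prop}\label{lie}
Let $G$ be a Lie group and $H$ a closed normal subgroup with finitely many components such that $G/H$ is nilpotent. Then $G=CH$ for some weak Cartan subgroup $C$.
\end{prop}

\begin{proof}
It is enough to find a closed nilpotent $C$ with $CH=G$ and $N_H^0(C)\subset C$. Indeed, $N_G(C)=CN_H(C)$, so $N_G(C)/C$ is then countable.

\smallskip\noindent{\bf Step 1:} Let $H$ be finite. By P.\ Hall's theorem on finite-by-nilpotent groups \cite{Ha}, some term $Z_j$ of the upper central series of $G$ has finite index. In $G/Z_j$ take a minimal supplement to the image of $H$. It meets that image inside its own Frattini subgroup, so it is nilpotent. Its preimage $C$ is as required.

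By Step 1, Lemma \ref{trans} and induction on $\dim H$, we may now assume that $H$ is minimal among nontrivial closed connected normal subgroups of $G$. Then $H$ is semisimple, a vector group or a torus.

\smallskip\noindent{\bf Step 2:} Let $H$ be semisimple. Choose a Cartan involution $\theta$ of $\f h$ and a maximal abelian subalgebra $\f t$ of $\f h^\theta$. Let $G_1$ be the stabiliser of $(\theta,\f t)$. Such pairs are conjugate under $H$, so $G=G_1H$. The group $G_1\cap H$ is the normaliser of $\f t$ in $\langle\exp\f h^\theta\rangle$, and it contains $\exp\f t$ with finite index. By induction there is a nilpotent subgroup $E\subset G_1$ with $EH=G$.

The action of $E$ on $\f h$ commutes with $\theta$, so it preserves an inner product. Thus $\f h_E=\f h^E$ is $\theta$-stable, and hence reductive in $\f h$. Let $\f a$ be a Cartan subalgebra of $\f h^E$; it is abelian. Then $C=\ol{E\exp\f a}$ is nilpotent and $\f h_C\subset\f a\subset\f c$. By Lemma \ref{crit}, $\f c\cap\f h=\f h_C$ and $N_H^0(C)\subset C$.

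\smallskip\noindent{\bf Step 3:} Let $H$ be abelian. If $H$ is central, take $C=G$. Otherwise we claim that there is a closed subgroup $B$ with $BH=G$ and $B\cap H$ finite. Given this, Step 1 yields a closed nilpotent $C\subset B$ with $CH=G$. As $[C,N_H(C)]\subset B\cap H$, the group $N_H^0(C)$ is central in $G$. It is trivial by minimality of $H$.

We prove the claim by induction on the nilpotency class $c$ of $G/H$. Suppose $z\in G$ acts nontrivially on $H$, and that this action commutes with the action of $G$. By minimality, the endomorphism $\varphi(h)=[z,h]$ of $H$ is surjective with finite kernel. Equivalently,
\begin{equation}\label{transitive}
H\text{ acts transitively on }Hz\text{ by conjugation, with finite stabilisers.}
\end{equation}
Let $Z/H$ be the centre of $G/H$, and put $G_1=Z_G(H)$. If there is $z\in Z\setminus G_1$, then all conjugates of $z$ lie in $Hz$, and $B=Z_G(z)$ works by \eqref{transitive}. This covers $c=1$.

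Now let $Z\subset G_1$, and choose $z\notin G_1$ which is central modulo $G_1$. For $x\in Z$, the map $w\mapsto[w,x]$ is a homomorphism $G_1\to H$. It is trivial on $H$ and depends only on $xH$. Hence $\varphi([w,x])=[[z,w],x]$, and so $[G_1,Z]\subset\ker\varphi^c$. After factoring out this finite normal subgroup, we may assume that $G_1$ centralises $Z$.

The action of $z$ on $Z$ now commutes with that of $G$. So $U=Z_Z(z)$ is a closed normal subgroup of $G$. By \eqref{transitive}, $UH=Z$ and $U\cap H$ is finite. The induction hypothesis applies to $G/U$ and its subgroup $Z/U\cong H/(U\cap H)$. The preimage of the resulting supplement is the required $B$.
\end{proof}

\begin{theorem}\label{exist}
Let $G$ be Lie projective and $H$ a closed almost connected normal subgroup such that $G/H$ is pronilpotent. Then $G=CH$ for some weak Cartan subgroup $C$. Consequently, in any Lie projective group $G$, every closed pronilpotent subgroup of $G/G^0$ is the image of a weak Cartan subgroup.
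\end{theorem}

\begin{proof}
The second assertion follows from the first and Lemma \ref{trans}. For the first, apply that lemma along $H\supset K\supset K^0$, where $K$ is the largest compact normal subgroup of $H$. This leaves three cases.

\smallskip\noindent{\bf Step 1:} Let $H$ be a Lie group. Choose $\alpha$ with $K_\alpha\cap H=\{e\}$. Apply Proposition \ref{lie} to $G_\alpha$ and $\pi_\alpha(H)$, and let $C$ be the preimage of the resulting subgroup. Then $CH=G$ and (II) holds. For large $j$, $\gamma_j(C)$ lies in $K_\alpha$, which embeds topologically in $G/H$. So $C$ is pronilpotent.

\smallskip\noindent{\bf Step 2:} Let $H$ be compact, and either abelian or totally disconnected. Then $H$ acts trivially on $\f h$. Consider the closed subgroups $C$ with $CH=G$ and $(\f h/(\f c\cap\f h))^G=0$. This family contains $G$. As $H$ is compact, it is closed under intersections of chains. Let $C$ be a minimal member. Then $C/(C\cap H)\cong G/H$ and $\f g=\f c+\f h$, so $(\f g/\f c)^C=0$.

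For each $\alpha$, Proposition \ref{lie} gives a weak Cartan subgroup $B$ of $\pi_\alpha(C)$ which supplements $\pi_\alpha(C\cap H)$. Put $C'=C\cap\pi_\alpha^{-1}(B)$, so that $C'H=G$. If $X\in\f h$ is fixed modulo $\f c'\cap\f h$, then $X\in\f c$, and $d\pi_\alpha(X)\in\f b$ by Lemma \ref{crit}. Thus $X\in\f c'$, and $C'$ belongs to the family. Hence $C'=C$ and $\pi_\alpha(C)$ is nilpotent. So $C$ is a weak Cartan subgroup.

\smallskip\noindent{\bf Step 3:} Let $H$ be compact and connected. In each simple factor of $\f h$, choose a maximal abelian subalgebra, a system of simple roots, and the element on which all these roots equal $\sqrt{-1}$. Let $\rho\in\f h$ have these components and central component $0$. The choices are conjugate under $H$, so $G=G_1H$, where $G_1$ is the stabiliser of $\rho$. Since $\rho$ is regular in every Lie quotient of $H$, the group $G_1\cap H$ is abelian.

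Step 2 gives a weak Cartan subgroup $C$ of $G_1$ with $CH=G$. As $C$ fixes $\rho$, we have $\rho\in\f c$. If $X\in\f g$ and $IX\subset\f c$, then $[\rho,X]\in\f c\subset\ker\ad\rho$. Since $\ad\rho$ is semisimple on each $\f g_\alpha$, we get $[\rho,X]=0$. So $X\in\Lie(G_1)$, and therefore $X\in\f c$.
\end{proof}

\section{Weak Cartan subgroups in quotient groups}

The following is the counterpart of \cite[Theorem 5.1]{MS2}.

\begin{theorem}\label{quot}
Let $H$ be a closed normal subgroup of $G$, and let $\pi:G\to G/H$ be the projection.
\begin{enumerate}
\item Let $G$ be a Lie group or almost connected, and let $C$ be a weak Cartan subgroup. Then $\ol{\pi(C)}$ is a weak Cartan subgroup of $G/H$. If $G/H$ is a Lie group, then $\pi(C)$ is closed and has Lie algebra $d\pi(\f c)$.
\item If $G$ is Lie projective and $H$ is almost connected, then every weak Cartan subgroup of $G/H$ is the image of one of $G$.
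\end{enumerate}
\end{theorem}

\begin{proof}
(1): Put $Q=\ol{\pi(C)}$. If $G/H$ is a Lie group, then $Q$ is nilpotent, and Lemma \ref{crit}\,(3) gives
$$\f q\subset\Lie(G/H)_Q=\Lie(G/H)_C=d\pi(\f c)\subset\f q.$$
So $Q$ is a weak Cartan subgroup and $Q^0\subset\pi(C)$, whence $Q=\pi(C)$. In general, this case applies to each $G/HK_\alpha$. It shows that $Q$ is pronilpotent and that $N^0_{G/H}(Q)\subset\bigcap_\alpha Q\pi(K_\alpha)=Q$.

(2): Apply Theorem \ref{exist} to the preimage, and use Lemma \ref{trans}.
\end{proof}

We will use the following observation twice. Let $V$ be a finite dimensional analytic subgroup which is normal in a subgroup $C$, and let $C$ act unipotently on its Lie algebra. Exponentiating an invariant flag shows that $V$ lies in a finite term of the upper central series of $C$.

\begin{cor}\label{dense}
In a Lie projective group, the union of the weak Cartan subgroups is dense.
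\end{cor}

\begin{proof}
By Theorem \ref{quot}\,(2) with $H=K_\alpha$, we may assume that $G$ is a Lie group. The elements $x$ for which the dimension of $\f v=\f g_{\langle x\rangle}$ is minimal on $xG^0$ are dense. Fix one, and let $V=\langle\exp\f v\rangle$.

For $y\in V$ near $e$, the operator $\Ad(xy)$ has no eigenvalue $1$ on $\f g/\f v$. By minimality it is unipotent on $\f v$, and by analyticity this holds for all $y\in V$. The Zariski closure of $\Ad(\langle x\rangle V)|_{\f v}$ is connected, and it is unipotent modulo the Zariski closure $V'$ of $\Ad(V)|_{\f v}$. Hence the coset $\Ad(x)V'$, which consists of unipotent elements, maps onto its maximal reductive quotient. That quotient is therefore trivial.

So $\langle x\rangle V$ acts unipotently on $\f v$, and it is nilpotent by the observation above. Its closure $C$ satisfies $\f g_C\subset\f v\subset\f c$. Thus $C$ is a weak Cartan subgroup containing $x$.
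\end{proof}

\begin{exa}
Lie projectivity cannot be omitted from Theorem \ref{exist} or Corollary \ref{dense}. Let $G=\Z\ltimes\T^\Z$, where the generator $\sigma$ acts by the shift. Let $C$ be a closed subgroup which meets $\sigma G^0$. The annihilator of $\f c\subset\R^\Z$ is an ideal of $\R[\sigma^{\pm1}]$, so either $\f c=\f g$ or $\dim\f c<\infty$. In the first case $C=G$, which is not pronilpotent. In the second, $(\f g/\f c)^C\neq0$, since $\sigma-1$ is surjective with nonzero kernel. Hence no weak Cartan subgroup meets $\sigma G^0$.
\end{exa}

\section{Levi decompositions in arbitrary locally compact groups}

We keep the notations $\f d,\f n,N,\f s_0,\f s,M,\f z$ of \S\,2.

\begin{theorem}\label{main}
Let $G$ be any locally compact group.
\begin{enumerate}
\item Let $C$ be a closed pronilpotent subgroup with $N_N^0(C)\subset C$; this holds for weak Cartan subgroups and for maximal nilpotent subgroups. Then there is a Levi subgroup $S$, unique up to conjugation by $(C\cap N)^0$, such that
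$$C=(C\cap M)(C\cap N)^0.$$
Moreover, $N_G(C)/C\cong N_M(C\cap M)/(C\cap M)$ as topological groups.
\item If $C$ is a weak Cartan subgroup and $S$ is as in $(1)$, then $C\cap M$ is a weak Cartan subgroup of $M$, $\f c=(\f c\cap\f s)\oplus(\f c\cap\f r)$, and $\f c\cap\f s$ is central in $\f c$.
\item Conversely, let $S$ be any Levi subgroup and $E$ a weak Cartan subgroup of $M$. Then $E\exp(\f n_E)$ is a weak Cartan subgroup of $G$ which meets $M$ in $E$. This gives a bijection between the conjugacy classes of weak Cartan subgroups of $M$ and those of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1): If $C$ is maximal nilpotent, then $C$ and $N_N(C)$ are nilpotent and normalise each other. Their product is nilpotent by Fitting's theorem, so $N_N(C)\subset C$. Now let $C$ be any subgroup as in the statement. By Lemma \ref{crit}\,(1), $(\f n/(\f n\cap\f c))^C=0$, and hence $\f n_C\subset\f c$. Steps 1 and 2 use the normaliser hypothesis only through this inclusion.

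\smallskip\noindent{\bf Step 1:} Let $D$ be the group of semisimple parts of $\Ad(C)|_{\f d}$, and let $\Sigma$ be the set of $D$-invariant Levi subalgebras of $\f d$. Put $V=\exp\f n^D=\exp\f n_C\subset(C\cap N)^0$. By Lemmas \ref{jordan} and \ref{levi}, $\Sigma$ is a single $V$-orbit. Choose $\f s_0\in\Sigma$, and put $E=C\cap M$. The group $N_G(C)$ normalises $D$, so it permutes $\Sigma$. Therefore
$$C=VE,\qquad N_G(C)=V(N_G(C)\cap M).$$
Suppose also that $C=(C\cap M')(C\cap N)^0$, where $M'$ is the normaliser of another Levi subalgebra $\f s_0'$. The homomorphism $x\mapsto x_s$ is trivial on $C\cap N$, so $D$ consists of the semisimple parts of elements of $C\cap M'$. These preserve $\f s_0'$. Hence $\f s_0'\in\Sigma$, which proves uniqueness. In the same way, $D$ is the group of semisimple parts of $E$, and $\f n_C=\f n_E$.

\smallskip\noindent{\bf Step 2:} It follows that $N_M(E)$ normalises $V$, and so $N_M(E)=N_G(C)\cap M$. Thus $N_M(E)/E\to N_G(C)/C$ is a continuous bijective homomorphism.

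As an orbit of a real algebraic group, $\Sigma$ is an embedded submanifold of a Grassmannian. So there is a continuous map $\tau$ from a neighbourhood of $\f s_0$ in $\Sigma$ to $V$, with $\tau(\f s_0)=e$ and $\Ad(\tau(\f s'))\f s_0=\f s'$. The map
\begin{equation}\label{retract}
g\mapsto\tau(\Ad(g)\f s_0)^{-1}g\in M
\end{equation}
is defined near $e$ in $N_G(C)$, and it lifts the inverse of our homomorphism. So that inverse is continuous.

\smallskip\noindent(2): The first assertion follows from (1). By Lemma \ref{crit}, $\f c\cap\f d=\f d^D=\f s_0^D\oplus\f n^D$. Let $X\in\f c$, and write $X=X'+X_0+X_r$ according to $\f g=\f k'\oplus\f s_0\oplus\f r$. By Lemma \ref{crit}\,(2), the image of $X$ in $\f g/(\f k'+\f r)\cong\f d/\f n$ lies in $(\f d/\f n)_C$. This is the image of $\f s_0^D$. Hence $X_0\in\f s_0^D\subset\f c$.

The group $C$ permutes the simple factors of $\f k'$. For an orbit $O$, let $p_O$ be the equivariant projection of $\f g$ onto the product of the factors in $O$. By Lemma \ref{crit}\,(2), some $I^j\f c$ has zero component in one chosen factor in $O$. Since $I^j\f c$ is $C$-invariant, $p_O(I^j\f c)=0$. So $p_O(X)\in\f g_C\subset\f c$. As $\f c$ is closed, $X'=\sum_Op_O(X)\in\f c$. This proves that $\f c$ splits.

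The algebra $\f c\cap\f k'$ is abelian, since it is the Lie algebra of a compact connected pronilpotent group, and it commutes with $\f g_1$. The algebra $\f s_0^D\cong(\f d/\f n)_C$ is nilpotent, because $C$ acts unipotently on $\f c\cap\f d$. By Lemma \ref{levi}\,(2), $\ad X_0$ is semisimple on $\f s_0$, and hence on $\f g_1$. But it maps $\f c$ into $\f c\cap\f d$, on which it is nilpotent. So $[X_0,\f c]=0$.

\smallskip\noindent(3): Put $V=\exp\f n_E$ and $C=EV$. By Lemma \ref{crit}\,(1) in $M$, we have $V\cap M=\exp(\f n_E\cap\f m)\subset E$. So $C\cap M=E$. Define $D$, $\Sigma$ and $\tau$ as above, using $E$; then $\f s_0\in\Sigma$.

To see that $C$ is closed, let $g_i\in C$ converge to $g$. Then $\Ad(g)\f s_0$ is $D$-invariant. After multiplying by an element of $V$ we may assume that $g\in M$. The images of the $g_i$ under \eqref{retract} lie in $C\cap M=E$ and converge to $g$. Hence $g\in E$.

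The group $C$ acts unipotently on the lower central factors of $\f n_E$, hence on $\f n_E$. So $V$ lies in a finite term of the upper central series of $C$. Therefore $\gamma_j(C)=\gamma_j(E)$ for large $j$, and $C$ is pronilpotent. As $\f n_C=\f n_E\subset\f c$, Step 2 gives $N_G(C)/C\cong N_M(E)/E$. So $C$ is a weak Cartan subgroup.

Every conjugacy class arises, by Step 1 and the conjugacy of Levi subgroups. If $g$ conjugates $E\exp\f n_E$ to $E'\exp\f n_{E'}$, then the uniqueness in (1) allows us to take $g\in M$. Then $gEg^{-1}=E'$.
\end{proof}

\begin{exa}
For maximal nilpotent subgroups one cannot have $C=(C\cap S)(C\cap R)$ in general, even in connected Lie groups. In $\mathrm{GL}^+(2,\R)\ltimes\R^2$, let $C=\{\mathrm{diag}(1,t)\mid t>0\}\times\R e_1$. A nilpotent overgroup of $C$ centralises the first factor and acts unipotently on $\R e_1$, so it equals $C$. For every Levi subgroup $S$, both $C\cap S$ and $C\cap R$ lie in $\R e_1$.
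\end{exa}

\begin{exa}
Theorem \ref{main} fails for pro-Lie groups. Let $W=\f{sl}(2,\R)\otimes\R[[t]]$ and $G=(\Z\times\mathrm{SL}(2,\R))\ltimes W$, where the generator $\sigma$ of $\Z$ multiplies by $1+t$. Put $h=\mathrm{diag}(1,-1)$ and $v=h\otimes1$. The closed abelian group $C=\langle v\sigma\rangle\times\exp\R h$ meets the radical $W$ trivially. Since multiplication by $t$ is injective, $N^0_G(C)=\exp\R h$. The Levi subgroups are parametrised by $W$, and $v\sigma$ acts on them by $w\mapsto(1+t)w+v$. This map has no fixed point, so $C$ normalises no Levi subgroup.
\end{exa}

\section{Levi decompositions in almost connected groups}

The factors in Theorem \ref{main} need not commute, and this is unavoidable. For a nontrivial unipotent action, $\Z\ltimes\R^2$ is its own weak Cartan subgroup, and $Z_G(R)=R$. In this section we obtain commuting factors when $G$ is almost connected.

Let $K$ be the largest compact normal subgroup of such a $G$, and fix a Levi subgroup $S$. The group $K$ acts trivially on $\f g_1$ modulo its centre, hence trivially on $\f d$. So $J=\ol SK$ is a closed normal subgroup of $M$, and $\Lie(J)$ commutes with $\f z$. Let $\pi:M\to P=M/J$ be the projection. Then $P$ is a Lie group with $d\pi(\f z)=\f p$, so $P^0$ is solvable.

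The simply connected group with Lie algebra $\f n$ acts transitively on $G/M$, with connected stabiliser $\exp(\f n\cap\f m)$. So $G/M$ is simply connected. Consequently $M/K$ and $P$ have finitely many components.

\begin{defin}
An \emph{extended Levi subgroup} of $G$ is a subgroup $L=\pi^{-1}(F)$, for some Levi subgroup $S$ and some maximal compact subgroup $F$ of $P$.
\end{defin}

By Theorem \ref{MI}, these subgroups form one conjugacy class. The quotient $L/\ol S$ is compact, and $\f l=\f s\oplus(\f l\cap\f z)$.

\begin{lem}\label{ext}
Let $L$ be an extended Levi subgroup of an almost connected group $G$.
\begin{enumerate}
\item There are a finite dimensional $L$-module $W$ and a map $\psi:W\to R$, with $\psi(0)=e$ and $\psi(l\cdot w)=l\psi(w)l^{-1}$, such that $(w,l)\mapsto\psi(w)l$ is a homeomorphism $W\times L\to G$. In particular $G=LR$. The group $A=L\cap R$ is connected and abelian.
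\item If $E$ is a weak Cartan subgroup of $L$, then $\f g_E=\f g^E$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): By Weyl's theorem and averaging over $L/\ol S$, the $L$-module $\f d$ is completely reducible. Let $\f w_i$ be an invariant complement of $(\f n^i\cap\f m)+\f n^{i+1}$ in $\f n^i$. Induction along the lower central series shows that $(Y_i)\mapsto\exp Y_1\exp Y_2\cdots M$ is a homeomorphism $\prod\f w_i\to G/M$.

The group $L$ acts on $\f z$ through $L/\ol S$. Averaging gives an equivariant linear section of $\f z\to\f p$, which we use to lift the spaces $\f p_i$ of Theorem \ref{MI} to $\f z$. Take $W=\prod\f w_i\times\prod\f p_i$, and let $\psi$ be the ordered product of the exponentials.

Now $R$ is homeomorphic to $W\times A$, so $A$ is connected. It is solvable, and it acts on its Lie algebra $\f l\cap\f z$ through a relatively compact group. So it is abelian.

(2): It is enough to show that each $x\in E$ acts semisimply on each $\f g_\alpha$. We have $\f g=\f k'+\f z+\f d$, and $L$ acts on the images of $\f k'$ and $\f z$ through relatively compact groups. It remains to treat $\f d$.

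The algebra $(\f s_0)_E$ lies in $\f e$, so it is nilpotent. By Lemma \ref{levi}\,(2), $x$ is semisimple on $\f s_0$. The Zariski closure of $\Ad(L)|_{\f d}$ is reductive, by complete reducibility. As $L/K$ has finitely many components, its identity component is the Zariski closure of $\Ad(SA)|_{\f d}$, in which $\Ad(A)$ is central. So its unipotent elements have the form $e^{\ad Y}$ with $Y\in\f s_0$ nilpotent. In particular, the unipotent part of $\Ad(x)|_{\f d}$ has this form. It is trivial on $\f s_0$, so $Y=0$.
\end{proof}

\begin{lem}\label{solv}
Let $P$ be a Lie group with finitely many components and $P^0$ solvable. Let $C$ be a weak Cartan subgroup of $P$. Then there is a maximal compact subgroup $F$ such that $C=(C\cap F)C^0$ and $C\cap F$ is a weak Cartan subgroup of $F$.
\end{lem}

\begin{proof}
We first show, by induction on $\dim P$, that $C$ has finitely many components. If $\dim P>0$, choose a nontrivial closed normal subgroup $H$ which is a torus or a vector group. By Theorem \ref{quot} and induction, $C/(C\cap H)$ has finitely many components. So does $C\cap H$. This is clear for a torus. For a vector group, $C$ acts unipotently on the span of $C\cap H$, so this span lies in $C$ by Lemma \ref{crit}.

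Let $F_0$ be a maximal compact subgroup of $C$. Then $C=F_0C^0$, and $F_0$ acts unipotently, hence trivially, on $\f c$. By Lemma \ref{crit}\,(1), $\f c$ is self-normalising in $\f p^{F_0}$, so it is a Cartan subalgebra there.

Choose a maximal compact subgroup $F\supset F_0$ of $P$. The algebra $\f f^{F_0}$ is abelian and acts semisimply, so it lies in a Cartan subalgebra of $\f p^{F_0}$. The Cartan subalgebras of this solvable algebra are conjugate under $Z^0_P(F_0)$ (for both facts see \cite[Ch.\ VII, \S\S\,2--3]{B}). After conjugating $F$ we may thus assume that $\f f^{F_0}\subset\f c$. Then $\f f_{C\cap F}\subset\f c\cap\f f$, and Lemma \ref{crit}\,(3) applies.
\end{proof}

Recall that Cartan subgroups of a connected solvable locally compact group exist, and are connected and conjugate \cite[Theorem 3.6, Proposition 4.4]{MS2}. Conversely, a connected weak Cartan subgroup of such a group is a Cartan subgroup. Indeed, by Theorem \ref{quot} its image in each Lie quotient is the analytic subgroup of a Cartan subalgebra. That image is a Cartan subgroup, and this suffices by \cite[Proposition 4.1]{MS2}.

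\begin{theorem}\label{ac}
Let $G$ be an almost connected locally compact group.
\begin{enumerate}
\item For each weak Cartan subgroup $C$ there is an extended Levi subgroup $L$ such that
$$C=(C\cap L)(C\cap R)^0.$$
Here $C\cap L$ is a weak Cartan subgroup of $L$ which centralises $C^0$, and $(C\cap R)^0$ is a Cartan subgroup of $Z^0_R(C\cap L)$.
\item Conversely, let $L$ be an extended Levi subgroup, $E$ a weak Cartan subgroup of $L$, and $C_R$ a Cartan subgroup of $Z^0_R(E)$. Then $EC_R$ is a weak Cartan subgroup of $G$ which meets $L$ in $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1): {\bf Step 1:} Choose $S$ by Theorem \ref{main}. Then $C_1=C\cap M$ is a weak Cartan subgroup of the almost connected group $M$, and $\f c_1=(\f c\cap\f s)\oplus(\f c\cap\f z)$. Put $B=\langle\exp(\f c\cap\f z)\rangle$. By Theorem \ref{quot}, $\pi(C_1)$ is a weak Cartan subgroup of $P$ with identity component $\pi(B)$.

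Choose $F$ for $\pi(C_1)$ by Lemma \ref{solv}, and put $L=\pi^{-1}(F)$ and $E=C\cap L$. Then $\pi(E)=\pi(C_1)\cap F$ and $C_1=EB$. Hence $C=EC_R$, where $C_R=(C\cap R)^0$.

\smallskip\noindent{\bf Step 2:} Let $X\in\f l$ be fixed by $E$ modulo $\f e$. As $\pi(E)$ is a weak Cartan subgroup of $F$, we have $d\pi(X)\in\Lie(\pi(E))\subset d\pi(\f c_1)$. So $X\in\f c_1+\Lie(J)$. Since $B$ centralises $\Lie(J)$, the class of $X$ modulo $\f c_1$ is fixed by $EB=C_1$. Thus $X\in\f c_1\cap\f l=\f e$, and $E$ is a weak Cartan subgroup of $L$.

\smallskip\noindent{\bf Step 3:} By Lemmas \ref{crit}\,(3) and \ref{ext}\,(2), $\f c=\f g_C\subset\f g_E=\f g^E$. So $E$ centralises $C^0$, and $C_R$ lies in $Y=Z_R^0(E)$. The group $N_Y^0(C_R)$ normalises $EC_R=C$, so it lies in $C_R$. Hence $C_R$ is a Cartan subgroup of $Y$.

\smallskip\noindent(2): Put $Y=Z^0_R(E)$ and $A_E=Z_A^0(E)$. By Lemma \ref{ext}\,(1), $Y=\psi(W^E)A_E$. Condition (II) for $E$ gives $A_E\subset E$. So $A_E$ is central in $Y$, and hence it lies in $C_R$. Thus $C_R=\psi(W')A_E$ for the closed set $W'=\psi^{-1}(C_R)$. Therefore $C=C_RE=\psi(W')E$ is closed and meets $L$ in $E$. It is pronilpotent, because $C_R$ is nilpotent and commutes with $E$.

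By Lemma \ref{ext}\,(2), $\f g_C\subset\f g^E=\f s^E\oplus\Lie(Y)$. Also $\f s^E\subset\f e\subset\f g_C$. Hence
$$\f g_C=\f s^E+(\f g_C\cap\Lie(Y))\subset\f e+\Lie(Y)_{C_R}=\f e+\Lie(C_R)\subset\f c.$$
By Lemma \ref{crit}\,(3), $C$ is a weak Cartan subgroup.
\end{proof}

Finally, let $G$ be connected. The Levi decomposition of $G/K$ gives $G=SZ(K)R$. By \cite[Theorem 9.41]{HM1}, $Z(K)=Z(K)^0\Delta$ for a compact totally disconnected subgroup $\Delta$. Since $Z(K)^0\subset R$, we get $G=S\Delta R$ for one, and hence for every, Levi subgroup $S$. If $G=SR$, as for Lie groups, we can take $\Delta=\{e\}$ below.

\begin{cor}\label{conn}
Let $G$ be connected, and let $\Delta$ be a compact central subgroup with $G=S\Delta R$. For a Levi subgroup $S$ and a weak Cartan subgroup $Q$ of $G/R$, let $Q_S$ be the preimage of $Q$ in $S\Delta$. Then $Z_R(Q_S)$ is connected. For each Cartan subgroup $C_R$ of it, $C=Q_SC_R$ is a weak Cartan subgroup of $G$, with $C\cap S\Delta=Q_S$ and $C\cap R=C_R$. Every weak Cartan subgroup of $G$ arises in this way, and $C$ is a Cartan subgroup if and only if $Q$ is.
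\end{cor}

\begin{proof}
Let $L$ be an extended Levi subgroup associated with $S$. Here $M/K$, $F$ and $L/K$ are connected. So $L$ is generated by $S$, $A$ and $K$, and $A$ is central in $L$. Also $\Delta\subset K$, so $L=S\Delta A$. As $L/A\cong G/R$, the weak Cartan subgroups of $L$ are exactly the preimages $E=Q_SA$ of the weak Cartan subgroups $Q$ of $G/R$. By Lemma \ref{ext}, $Z_R(Q_S)=\psi(W^{Q_S})A$ is connected.

Let $C=EC_R$ be as in Theorem \ref{ac}. Then $A\subset C_R$, so $C=Q_SC_R$. It follows that $C\cap R=C_R$ and $C\cap S\Delta=Q_S$. As in Step 3 above, $C_R$ is a Cartan subgroup of $Z_R(Q_S)$. Conjugation by $Z_R(Q_S)$ gives the assertions for all its other Cartan subgroups.

Levi subgroups are conjugate under $R$. So this description shows that weak Cartan subgroups with the same image in $G/R$ are conjugate. The last assertion follows, because the Cartan subgroups of $G/R$ are the images of those of $G$ \cite[Theorem 5.1]{MS2}.
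\end{proof}

\begin{exa}\label{solenoid}
The factor $\Delta$ cannot be omitted. Let $\widetilde S$ be the universal cover of $\mathrm{SL}(2,\R)$, let $z$ generate its centre, and put
$$G=(\widetilde S\times\Z_p\times\R)/\langle(z,1,1)\rangle.$$
The image $S$ of $\widetilde S$ is closed and normal, and $G/S$ is the $p$-adic solenoid. So $G$ is connected, and every connected semisimple subgroup lies in $S$. The radical $R$ is the image of $\R$. For $a\in\Z_p$, the central element $(e,a,0)$ lies in $SR$ only if $a\in\Z$. Thus $G\neq SR$. Since Cartan subgroups contain the centre, none of them equals $(C\cap S)(C\cap R)$. Corollary \ref{conn} applies with $\Delta=\Z_p$.
\end{exa}

\end{document}
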